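# Electrostriction of Interacting Polar Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the polarization and orientational electrostriction of a glass of elastically pinned, interacting dipoles at any temperature and field. The interactions are random, and their distribution is invariant under rotation of each dipole separately. In every such glass the contractile stress is at most $\frac{3}{10}PE$, and the constant is sharp. For infinite-range Gaussian couplings we solve the problem exactly, whether or not replica symmetry is broken. This glass always contracts along the field. In a weak field it never contracts more than a glass of independent dipoles with the same moment, density, temperature and susceptibility. We also show that locking dipoles into large independent clusters does not, by itself, explain the saturation observed in polyurethane.

## I. Introduction

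Polyurethane films contract strongly in an electric field [1], although measurements disagree about the size of the effect [2]. Katz and Nelson [3] attributed it to permanent dipoles held by elastic forces, and obtained the electrostriction from the measured susceptibility. Their calculation is limited to weak fields and independent dipoles. They left the interacting problem, a dipole glass, unsolved.

Other theories treat the change of the local field under strain [4–6], the hydrostatic electrostriction of a spherical model of relaxors [7], and polarizable chains without [8] or with [9] dipolar interactions. To our knowledge none gives the shear electrostriction of a frustrated glass of pinned dipoles. We remove both restrictions of Ref. [3] for a class of random interactions. The main results are the stress (4.2), the general bound (4.5), and the inequality (4.7), which shows that independent dipoles are the extreme case of the infinite-range glass. We use the gauge transformations of spin glass theory [10] and the Parisi formula [11] in its proved form for vector spins [12,13].

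## II. Susceptibility

Consider $N$ dipoles $p\,\mathbf s_i$, with $|\mathbf s_i|=1$ and density $n$, in thermal equilibrium with energy

$$U=-p\sum_i \mathbf s_i\cdot(\mathbf E+\tilde{\mathbf E}_i)+U_{\rm int}(\mathbf s_1,\dots,\mathbf s_N).\tag{2.1}$$

As in Ref. [3], the elastic restraints are represented by independent, identically distributed, isotropic pinning fields $\tilde{\mathbf E}_i$. Their modulus $\tilde E>0$ may be fixed or have any bounded distribution. Throughout, $\mathbf E=E\hat{\mathbf z}$ is the Lorentz effective field and $P$ is the polarization carried by these dipoles.

The interaction is random and independent of the $\tilde{\mathbf E}_i$, and $\max|U_{\rm int}|$ has a finite mean. We assume it is *gauge invariant*: for any rotations $O_i$, the function $U_{\rm int}(O_1\mathbf s_1,\dots,O_N\mathbf s_N)$ has the same distribution as $U_{\rm int}$. One example is $-\sum J_{ij}\,\mathbf s_i\cdot G_{ij}\mathbf s_j$, where the $J_{ij}$ have any strength and range and the $G_{ij}$ are independent $3\times3$ matrices of independent standard Gaussians. Another is the $1/r^3$ dipolar tensor with an independent random frame at each site.

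The bare electrostatic interaction is not gauge invariant. We retain its coherent part only through the Lorentz field, and our results do not cover it otherwise.

Let $\mathbf x_i=p(\mathbf E+\tilde{\mathbf E}_i)/kT$. Its modulus is given by

$$x^2=x_0^2+\xi^2+2x_0\xi c,\qquad x_0=\frac{p\tilde E}{kT},\qquad \xi=\frac{pE}{kT},\tag{2.2}$$

where $c=\cos\theta$ and $\theta$ is the angle between $\tilde{\mathbf E}$ and $\hat{\mathbf z}$. An overline will denote the average over one pinning field, so that $c$ is uniform on $[-1,1]$.

Let $W$ be $\ln Z$ averaged over $U_{\rm int}$ alone, with normalized measure on each sphere. Rotating each $\mathbf s_i$ so that $\mathbf x_i$ lies along $\hat{\mathbf z}$ shows that $W$ depends only on the moduli $x_i$. It is smooth, convex and even in each, with $|\partial W/\partial x_i|\le1$.

Define $\Lambda(x)$ by evaluating $\partial W/\partial x_i$ at $x_i=x$, averaging over the other pinning fields, and then averaging over $i$. The function $\Lambda$ is odd and nondecreasing, and $0\le\Lambda\le1$ for $x\ge0$. It depends on $E$ through the other dipoles. Without interactions it is the Langevin function $L(x)=\coth x-1/x$.

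If each modulus changes by an amount $\delta x$ determined by its own pinning field, the quenched free energy per unit volume changes, to first order, by

$$\delta F=-nkT\,\overline{\Lambda(x)\,\delta x}.\tag{2.3}$$

Varying $E$ gives

$$P=np\,\overline{\Lambda(x)\,(\xi+x_0c)/x}.\tag{2.4}$$

Write $c=-\frac12\partial_c(1-c^2)$, integrate by parts, and use $\partial x/\partial c=\xi x_0/x$. Then

$$P=\frac{np^2E}{kT}\,\overline{\left[\left(1-\frac\kappa2\right)\frac{\Lambda}{x}+\frac\kappa2\,\Lambda'\right]},\qquad \kappa\equiv\frac{x_0^2(1-c^2)}{x^2}\le1 .\tag{2.5}$$

This is exact for every $N$, $T$ and $E$. In a weak field $\kappa\to1-c^2$, and $P=n\gamma E$ with

$$\gamma=\frac{p^2}{3kT}\,\overline{\left[\Lambda'(x_0)+2\Lambda(x_0)/x_0\right]}.\tag{2.6}$$

For $\Lambda=L$ and fixed $\tilde E$ this is the polarizability of Ref. [3], which may be written $(p^2/3kT)[1-L^2(x_0)]$.

We can determine $\Lambda$ for the infinite-range glass

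$$U_{\rm int}=-\frac{J}{\sqrt{2N}}\sum_{i,j}\mathbf s_i\cdot G_{ij}\mathbf s_j,\qquad b\equiv\left(\frac J{kT}\right)^2 .\tag{2.7}$$

This model is related to the Heisenberg spin glass in random fields [14], but has tensor couplings. For a nondecreasing function $\zeta:[0,1]\to[0,1]$, let $\Phi_\zeta(x)$ be the value at $q=0$ of the radial solution in three dimensions of

$$\partial_q\Phi+\frac b2\left[\nabla^2\Phi+\zeta(q)|\nabla\Phi|^2\right]=0,\qquad \Phi|_{q=1}=\Phi_L\equiv\ln\frac{\sinh x}{x}.\tag{2.8}$$

Appendix A shows that, as $N\to\infty$,

$$-\frac{F}{nkT}=\min_\zeta\left[\,\overline{\Phi_\zeta(x)}-\frac b2\int_0^1q\,\zeta(q)\,dq\right],\qquad \Lambda=\Phi_\zeta',\tag{2.9}$$

where the second equation uses any minimizer. A $\zeta$ that jumps once from 0 to 1 is replica symmetric. We make no assumption about the form of the minimizer.

The minimizer depends on $T$, $J$, $E$ and the pinning, but two inequalities hold for all $\zeta$. Define $G$ on $(0,\frac13]$ parametrically by

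$$G\big(L(X)/X\big)=1-L^2(X).\tag{2.10}$$

Appendix B shows that $G$ is increasing and convex, and that for all $b$, $\zeta$ and $x$

$$G\!\left(\frac\Lambda x\right)\le\Lambda'+\frac{2\Lambda}x,\qquad \frac{1}{x^2}\left(\Lambda'-\frac\Lambda x\right)<0 .\tag{2.11}$$

The first inequality is an equality for independent dipoles.

## III. Saturation

Katz and Nelson suggested that saturation would set in at a low field if several amide groups rotated as one dipole, increasing $p$ while leaving $\tilde E$ about the same. Their model can be tested at finite field. In this section the dipoles are independent and $\tilde E$ is fixed.

The polarization is $np\,\partial_\xi\overline{\Phi_L}$, and $\overline{\Phi_L}$ is a mean over a sphere of radius $\xi$ whose center is a distance $x_0$ from the origin. By the divergence theorem, $P$ is $np^2E/3kT$ times the mean of $\nabla^2\Phi_L$ over the enclosed ball. The product formula for $\sinh x$ gives, with $a_l=\pi^2l^2$,

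$$\frac Lx=\sum_{l\ge1}\frac{2}{x^2+a_l},\qquad \nabla^2\Phi_L=\sum_{l\ge1}\left[\frac2{x^2+a_l}+\frac{4a_l}{(x^2+a_l)^2}\right].\tag{3.1}$$

Each term is convex in $x^2$, whose mean over the ball is $x_0^2+\frac35\xi^2$. Jensen's inequality then yields

$$\frac{P}{n\gamma E}\ge\left(1+\frac{3E^2}{5E_s^2}\right)^{-2},\qquad E_s^2\equiv\tilde E^2+\left(\frac{\pi kT}{p}\right)^2 .\tag{3.2}$$

Saturation therefore requires a field comparable to the *larger* of $\tilde E$ and $\pi kT/p$. Increasing $p$ cannot bring $E_s$ below $\tilde E$.

## IV. Electrostriction

Apply a small volume-conserving strain $u_{33}=u$, $u_{11}=u_{22}=-u/2$, as is appropriate to a material whose shear modulus $\mu$ is much less than its bulk modulus. We keep the rule of Ref. [3] that each pinning field turns with the material at fixed modulus, so that $\delta c=\frac32u\,c(1-c^2)$. We take the distribution of $U_{\rm int}$ to be unchanged.

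The electrostrictive stress is $\sigma\equiv-\partial F/\partial u$. Since the elastic energy is $\frac32\mu u^2$, it produces a strain $u=\sigma/3\mu$. Equation (2.3) gives

$$\sigma=\tfrac32\,npE\;\overline{\Lambda(x)\,x_0\,c(1-c^2)/x}.\tag{4.1}$$

Integrating by parts with $c(1-c^2)=-\frac14\partial_c(1-c^2)^2$, we find

$$\sigma=\frac{3np^2E^2}{8kT}\;\overline{(1-c^2)\,\kappa\left(\Lambda'-\Lambda/x\right)}.\tag{4.2}$$

This too is exact for every $N$, $T$ and $E$. In a weak field it becomes

$$\sigma=-\frac{np^2E^2}{5kT}\;\overline{\left[\Lambda(x_0)/x_0-\Lambda'(x_0)\right]}.\tag{4.3}$$

For independent dipoles with fixed $\tilde E$, (4.3) reduces to

$$\sigma_0(x_0)=\frac{3np^2E^2}{4kT}\,\frac{g(x_0)}{x_0},\qquad g(x)=-\tfrac4{15}\left[L(x)-xL'(x)\right],\tag{4.4}$$

where $g$ is the function found in Ref. [3].

For every gauge-invariant interaction, and at every field and temperature,

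$$-\tfrac3{10}PE\le\sigma\le\tfrac34PE .\tag{4.5}$$

The upper bound follows on dropping $-\Lambda/x$ from (4.2), using $1-c^2\le1$, and comparing with (2.5). The lower bound is proved in Appendix C. It cannot be improved, because (2.6) and (4.4) give $\sigma_0/PE\to-\frac3{10}$ as $x_0\to\infty$.

For the infinite-range glass we can say more. Inserting the second inequality of (2.11) in (4.2) shows that $\sigma<0$ for every $E>0$. No strength of coupling reverses the sign of the effect.

Now suppose that the weak-field polarizability of this glass has been measured and fitted with independent dipoles, as in Ref. [3]. The fit defines $x_*$ by

$$\gamma=\frac{p^2}{3kT}\left[1-L^2(x_*)\right].\tag{4.6}$$

By (2.6), the first inequality of (2.11), and the convexity of $G$,

$$G\big(L(x_*)/x_*\big)=\overline{\Lambda'+2\Lambda/x_0}\ \ge\ \overline{G(\Lambda/x_0)}\ \ge\ G\big(\overline{\Lambda/x_0}\big).$$

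Since $G$ is increasing, $\overline{\Lambda/x_0}\le L(x_*)/x_*$. Hence

$$\overline{\Lambda/x_0-\Lambda'}=3\,\overline{\Lambda/x_0}-\left[1-L^2(x_*)\right]\le\frac{L(x_*)}{x_*}-L'(x_*).$$

Substituting in (4.3), we obtain, to order $E^2$,

$$\boxed{\ \sigma_0(x_*)\le\sigma<0\ }\tag{4.7}$$

for every $T$, every $J$ and every distribution of pinning strengths. The lower limit is attained at $J=0$ with a single pinning strength, and the upper limit is approached as $\tilde E\to0$.

Thus the susceptibility of the interacting glass fixes the largest electrostriction it can have. Frustration can reduce the susceptibility just as pinning does, but it cannot produce more strain for the same reduction.

Finally, we return to independent dipoles with fixed $\tilde E$. Equations (3.1) and (4.2) give

$$\sigma=-\tfrac32nkT\,\xi^2x_0^2\sum_{l\ge1}\overline{\frac{(1-c^2)^2}{(x^2+a_l)^2}} .\tag{4.8}$$

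With weight $(1-c^2)^2$ the mean of $x^2$ is $x_0^2+\xi^2$, so Jensen's inequality gives

$$\sigma/\sigma_0(x_0)\ge\left(1+E^2/E_s^2\right)^{-2}.\tag{4.9}$$

For a mixture of dipoles, (3.2) and (4.9) hold with the smallest $E_s$ present.

At $T=0$ and $E\le\tilde E$, the integrals (C2) give

$$P=\frac{2npE}{3\tilde E},\qquad \sigma=-\frac{npE^2}{5\tilde E}\left(1-\frac{3E^2}{7\tilde E^2}\right).\tag{4.10}$$

The polarization is exactly linear over a range in which $\sigma/E^2$ falls by three sevenths. The two quantities need not saturate together, as Ref. [3] expected. For $E\ge\tilde E$ the stress is given by (4.10) with $E$ and $\tilde E$ interchanged. Its magnitude peaks at $E=3\tilde E/\sqrt7$ and then decays as $1/E$.

## V. Comparison to Experiments

We use the data and parameters collected in Ref. [3], in cgs units. With $\epsilon=6.8$, the total susceptibility is $\chi=0.46$ and $E=2.93E_M$, where $E_M$ is the macroscopic field. The fit there has $n=3.4\times10^{21}$, $p=3.6\times10^{-18}$, $x_*=5.2$ and $\tilde E=6.1\times10^4$.

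Equation (4.7) then limits the contractile stress to $0.21E_M^2$. Equation (4.5), with $P\le\chi E_M$, limits it to $0.41E_M^2$ whatever the values of $n$ and $p$. The corresponding values of $-u/E_M^2$ are:

| Material | $\mu$ | Measured | Limit (4.7) | Limit (4.5) |
|---|---|---|---|---|
| PT6100S [1] | $3\times10^7$ | $2\times10^{-8}$ | $2.4\times10^{-9}$ | $4.5\times10^{-9}$ |
| 80CF-2 [2] | $1.0\times10^8$ | $3\times10^{-9}$ | $0.7\times10^{-9}$ | $1.4\times10^{-9}$ |

The first measurement is uncertain by a factor of about two, and about 40% of the second is attributed to Maxwell stress.

The estimates of Ref. [3] are about three times the limit (4.7), for two reasons. With the free energy $\frac12\chi^{-1}P^2+QP^2u$ used there, $Q$ is half of $\partial\chi^{-1}/\partial u$, and the half was omitted. In addition, the total polarization was used in place of its orientational part, which contributes a factor of 1.7.

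Within the models treated here, reorientation cannot account for the larger measurement. A separate contribution comes from deformation of the Lorentz cavity, for which affine models give $\partial\epsilon/\partial u=-\frac25(\epsilon-1)^2$ [4–6]. This estimate adds a contractile stress of about $0.53E_M^2$, more than either limit.

The strain is reported to saturate at $E\approx900$. With the fitted $\tilde E$, (4.9) allows a shortfall of less than 0.05% at this field, however large the clusters. Halving $\sigma/E^2$ would require some dipoles with $E_s\le1400$. These must have at least about 26 amide moments *and* a pinning field more than 40 times weaker than the fitted one.

## Appendix A: The Parisi Formula

We use Theorem 1.1 and Remark 1.3 of Chen [13]. Let $y_1,\dots,y_K$ be spins with a common probability distribution $P_1$ on the unit ball of $\mathbb R^D$, written as the columns of a matrix $y$. Let $H$ be a centered Gaussian process with covariance $K\,\mathcal C(yy'^{\mathsf T}/K)$. Suppose $\mathcal C$ is smooth and convex, $\mathcal C(0)=0$, $\mathcal C(a)=\mathcal C(a^{\mathsf T})$, and $\mathcal C$ and $\nabla\mathcal C$ are increasing on positive semidefinite matrices. Then

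$$\lim_{K\to\infty}\frac1K\,\mathbb E\ln\int e^{H-\frac K2\mathcal C(yy^{\mathsf T}/K)}\,dP_1^{\otimes K}=\inf_\pi\left\{\mathbb E\ln\iint e^{z(\alpha)\cdot y_1-\frac12\nabla\mathcal C(\pi(1))\cdot y_1y_1^{\mathsf T}}dP_1\,d\mathfrak R(\alpha)+\frac12\int_0^1\vartheta(\pi(s))\,ds\right\}.\tag{A1}$$

Here $\vartheta(a)=a\cdot\nabla\mathcal C(a)-\mathcal C(a)$, and $\mathfrak R$ is the Ruelle cascade with overlap $\alpha\wedge\alpha'$ uniform on $[0,1]$. The centered Gaussian field $z$ has covariance $\nabla\mathcal C(\pi(\alpha\wedge\alpha'))$. The infimum is over increasing paths of positive semidefinite matrices, and may be restricted to $\operatorname{tr}\pi(1)\le1$.

Suppose first that the moduli $x_i$ repeat with period $M$, and use gauge invariance to point all the fields along $\hat{\mathbf z}$. Group $M$ dipoles into one spin $(\mathbf s_1,\dots,\mathbf s_M)/\sqrt M$, and absorb their fields into $P_1$.

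The covariance of $U_{\rm int}/kT$ in (2.7) is $\frac12Nb\,(N^{-1}\sum_i\mathbf s_i\cdot\mathbf s_i')^2$. Hence $\mathcal C(a)=\frac12Mb(\operatorname{tr}a)^2$, which satisfies the hypotheses. The subtraction on the left of (A1) is the constant $b/4$ per dipole. The right side depends on $\pi$ only through $q(s)=\operatorname{tr}\pi(s)$. Let $\zeta$ be the distribution function of $q(s)$.

By continuity it suffices to consider step functions. The cascade average is then given by the standard recursion [15], which is the Hopf–Cole solution of (2.8) and is additive over the $M$ dipoles. Because $\nabla^2\Phi_L+|\nabla\Phi_L|^2=1$, the interval $[q(1),1]$, on which $\zeta=1$, only adds $\frac b2[1-q(1)]$ to $\Phi$. The functional per dipole, with the subtraction restored, is therefore

$$\overline{\Phi_\zeta}-\frac b2[1-q(1)]-\frac b2q(1)+\frac b4\int_0^1q(s)^2ds+\frac b4=\overline{\Phi_\zeta}-\frac b2\int_0^1q\,\zeta(q)\,dq .$$

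This is the functional in (2.9). When the moduli are altered, both sides of (2.9) change by at most the mean of $|\delta x_i|$. Both are also symmetric in the sites. The formula therefore extends to independent moduli with any bounded distribution.

The cascade representation has the form $\Phi=\mathbb E\ln\int e^{\mathbf x\cdot\mathbf s}d\nu(\mathbf s)$, where $\nu$ is a random measure with a density on the unit sphere. The derivatives of $\Phi$ are thus averaged cumulants of a unit vector. They are bounded at each order, uniformly in $\zeta$ and $q$, with $|\Phi'|\le1$ and $0<\Phi''\le1$.

The comparison principle for (2.8) gives $|\Phi_\zeta-\Phi_{\zeta'}|\le\frac b2\int|\zeta-\zeta'|$. So $\Phi_\zeta$ and all its $x$ derivatives extend continuously to general $\zeta$. The minimum in (2.9) is attained, by Helly's theorem.

To identify $\Lambda$, replace $x$ by $x+t\eta$, where $\eta$ is any bounded function of $\tilde{\mathbf E}$. At finite $N$ the quantity $-F/nkT$ is convex in $t$, with slope $\overline{\Lambda\eta}$ at $t=0$. Its limit is also convex. Using a minimizer at $t=0$ as a trial function shows that the limit increases by at most $t\,\overline{\Phi_\zeta'\eta}+\frac12t^2\overline{\eta^2}$.

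The limit is therefore differentiable at $t=0$, and convexity implies that the slopes converge: $\overline{\Lambda\eta}\to\overline{\Phi_\zeta'\eta}$ for every minimizer. Equations (2.4) and (4.1) both have this form.

It remains to take $E\to0$ after $N\to\infty$. Averaging over directions replaces $\Phi_\zeta(x)$ by $\Phi_\zeta(x_0)+\frac16\xi^2\nabla^2\Phi_\zeta(x_0)+O(\xi^4)$, uniformly in $\zeta$. Every limit of minimizers is therefore a zero-field minimizer with the least value of $\overline{\nabla^2\Phi_\zeta}$. By the preceding paragraph, all zero-field minimizers have the same $\overline{\Phi_\zeta'/x_0}$. Hence $P/E$ and $\sigma/E^2$ converge, and their limits are given by (2.6) and (4.3).

## Appendix B: Inequalities for the Local Response

Monotonicity properties of the Ising version of (2.8) have been used before [16]. Here we need a comparison between the longitudinal and transverse responses.

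We first study $G$. Put $\alpha=XL$ and $\beta=X^2L'=1-X^2/\sinh^2X$, and let a dot denote $X\,d/dX$. By (3.1), $\alpha>\beta>0$. Differentiation gives

$$\dot\alpha=\alpha+\beta,\qquad\dot\beta=2\alpha(1-\beta),\qquad\frac2{G'}=\frac1\beta-\frac1\alpha>0 .$$

The dot derivative of $2/G'$ is $R/\alpha^2\beta^2$, where $R=\beta^2(\alpha+\beta)-2\alpha^3(1-\beta)$. This polynomial satisfies

$$\dot R=\left[1+\frac{2\alpha(1-\beta)}\beta\right]R+\frac{4\alpha(1-\beta)(\alpha-\beta)^2(\alpha+\beta)}\beta .\tag{B1}$$

Near $X=0$ the bracket is $3+O(X^2)$ and $R=O(X^6)$. Integrating (B1) from zero therefore gives $R>0$. Thus $G'$ decreases with $X$. Since $L/X$ also decreases, $G$ is convex.

Now take $\zeta$ to be a step function, let $\tau=b(1-q)$, and write $m\in[0,1]$ for the current value of $\zeta$. Define

$$w=\Phi'/x,\qquad\Theta=\Phi''+2w,\qquad v=w'/x=(\Theta-3w)/x^2 .$$

These are smooth, bounded, even functions of $x$. With $\Delta_d=\partial_x^2+(d-1)x^{-1}\partial_x$, differentiating (2.8) gives

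$$\partial_\tau w=\tfrac12\Delta_5w+m\left[\Phi'w'+w^2\right],\tag{B2}$$

$$\partial_\tau v=\tfrac12\Delta_7v+m\left[\Phi'v'+(3w+\Phi'')v\right],\tag{B3}$$

$$\partial_\tau\Theta=\tfrac12\Delta_3\Theta+m\left[\Phi'\Theta'+(\Theta-2w)^2+2w^2\right].\tag{B4}$$

Each is an equation for a radial function on $\mathbb R^d$ with a drift of magnitude at most 1. The maximum principle for bounded solutions therefore applies on each step.

Initially $-v=\sum_l4/(x^2+a_l)^2\equiv h(x)$, which is positive and decreasing. The coefficient of $v$ in (B3) is nonnegative. The Feynman–Kac formula then gives, at $\tau=b$,

$$-v(x)\ge\mathbb E\,h\big(x+b+|B_b|\big)>0,\tag{B5}$$

where $B$ is Brownian motion in seven dimensions. This bound is independent of $\zeta$, and proves the second inequality of (2.11).

Next let $w_L=L(x)/x$, which is a stationary solution of (B2) for $m=1$. The difference $k=w_L-w$ vanishes initially and obeys

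$$\partial_\tau k=\tfrac12\Delta_5k+m\left[\Phi'k'+(w+L')k\right]+(1-m)\,w_LL' .$$

The source is nonnegative, so $0<w\le w_L$. We may therefore write $w=L(X)/X$ with $X\ge x$.

Finally, let $Y=\Theta-G(w)$ and $I=3w-G(w)=L(X)/X-L'(X)\ge0$. Then $v=(Y-I)/x^2$. Using $\Delta_5w=\Delta_3w+2v$ in (B2), and combining with (B4), we obtain

$$\partial_\tau Y-\tfrac12\Delta_3Y-m\Phi'Y'=m\left[(Y+G-2w)^2+(2-G')w^2\right]+\frac{G'(I-Y)+\frac12G''(I-Y)^2}{x^2}.\tag{B6}$$

The Langevin solution has $m=1$, $Y\equiv0$ and $x=X$. Substituting it in (B6) gives an identity in the single variable $w$:

$$(G-2w)^2+(2-G')w^2=-\frac{\mathcal N}{X^2},\qquad\mathcal N\equiv G'I+\tfrac12G''I^2\ge0 .\tag{B7}$$

Consider the set on which $Y<0$. It excludes the origin, where $Y=I$. On this set the last numerator in (B6) is at least $\mathcal N$. Also $(Y+G-2w)^2\ge(G-2w)^2+Y$, because $0\le G-2w=L'(X)\le\frac13$. The right side of (B6) is therefore at least

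$$\mathcal N\left(\frac1{x^2}-\frac m{X^2}\right)+mY\ \ge\ Y,$$

where we used $X\ge x$ and $m\le1$. Since $Y$ is bounded and vanishes initially, the maximum principle gives $Y\ge0$. This is the first inequality of (2.11). Both inequalities pass to general $\zeta$ by the continuity established in Appendix A.

## Appendix C: The Bound on the Stress

It suffices to treat each pinning strength separately. Put $\delta=E/\tilde E$ and $\rho=(1+\delta^2+2\delta c)^{1/2}$. Equations (2.4) and (4.1) give

$$\sigma+\tfrac3{10}PE=\tfrac3{20}\,npE\int_{-1}^1\Lambda(x_0\rho)\,\frac{\delta+c+5c(1-c^2)}\rho\,dc .$$

As a function of $c$, $\Lambda$ is nonnegative and nondecreasing, so it is a positive superposition of steps. We need only show that $A(c_0)+5B(c_0)\ge0$ for all $c_0\in[-1,1]$, where

$$A(c_0)=\int_{c_0}^1\frac{\delta+c}\rho\,dc,\qquad B(c_0)=\int_{c_0}^1\frac{c(1-c^2)}\rho\,dc .\tag{C1}$$

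Expanding $1/\rho$ in Legendre polynomials, and using $c(1-c^2)=\frac25[P_1(c)-P_3(c)]$, gives

$$A(-1)=\frac{4\delta}3,\quad B(-1)=-\frac{4\delta}{15}\left(1-\frac{3\delta^2}7\right)\quad(\delta\le1);\qquad B(-1)=-\frac4{15\delta^2}\left(1-\frac3{7\delta^2}\right)\quad(\delta\ge1).\tag{C2}$$

For $\delta\le1$, the numerator $\delta+6c-5c^3$ is nonpositive at $c=-1$, convex on $[-1,0]$, and positive on $[0,1]$. It changes sign once, from negative to positive. Hence $A+5B$ first rises from its value $4\delta^3/7$ at $c_0=-1$ and then falls to zero at $c_0=1$. It is never negative.

For $\delta\ge1$, both integrands are nonnegative when $c\ge0$, so we may assume $c_0<0$. The ratio $(\delta+c)/\rho$ increases with $\delta$, and is therefore at least $[(1+c)/2]^{1/2}$. Thus

$$A(c_0)\ge\int_0^1\left(\frac{1+c}2\right)^{1/2}dc=\frac{4-\sqrt2}3,\qquad 5B(c_0)\ge5B(-1)\ge-\frac{16}{21}.$$

The sum of these bounds is positive, which completes the proof of (4.5).

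## References

1. M. Zhenyi, J. I. Scheinbeim, J. W. Lee and B. A. Newman, J. Polym. Sci. B **32**, 2721 (1994).
2. H. Wang *et al.*, measurements on 80CF-2 polyurethane, as quoted in Ref. [3].
3. J. I. Katz and D. R. Nelson, *Electrostriction of Polar Glasses*, arXiv:cond-mat/9605184.
4. R. A. Anderson, Phys. Rev. B **33**, 1302 (1986).
5. Y. M. Shkel and D. J. Klingenberg, J. Appl. Phys. **83**, 7834 (1998).
6. R. Dengler, arXiv:2609.05969.
7. R. Pirc, R. Blinc and V. S. Vikhnin, Phys. Rev. B **69**, 212105 (2004).
8. M. Grasinger, C. Majidi and K. Dayal, arXiv:2104.11278.
9. P. Khandagale *et al.*, arXiv:2404.02848.
10. G. Toulouse, Commun. Phys. **2**, 115 (1977).
11. G. Parisi, Phys. Rev. Lett. **43**, 1754 (1979).
12. D. Panchenko, *Free energy in the mixed p-spin models with vector spins*, arXiv:1512.04441.
13. H.-B. Chen, *Self-overlap correction simplifies the Parisi formula for vector spins*, arXiv:2303.16284.
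14. A. Sharma and A. P. Young, arXiv:1003.5599.
15. D. Panchenko, *The Sherrington-Kirkpatrick Model* (Springer, New York, 2013), Chap. 2.
16. D. Panchenko, arXiv:math/0412463; W.-K. Chen, arXiv:1308.6559.
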